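\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\cyc}{\sum_{\mathrm{cyclic}}}

\title{Short proofs of the descriptions of quadratic Lie superalgebras by generalized double extensions and $T^*$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

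\begin{document}
\maketitle

\begin{abstract}
Bajo, Benayadi and Bordemann showed that orthogonal sums and generalized double extensions produce all quadratic Lie superalgebras, and that a solvable one is a $T^*$-extension or an ideal of codimension one in such an extension. We give a short, self-contained proof of these results. The hardest step of the original argument is Duflo's theorem that a self-dual simple module over a solvable Lie superalgebra is trivial. We obtain it in a few lines from the action of a single abelian ideal. The generalized double extension and its converse are proved together, by reducing the Jacobi identity to a quotient.
\end{abstract}

\noindent{\it Keywords:} quadratic Lie superalgebra, generalized double extension, $T^*$-extension, solvable Lie superalgebra, self-dual module.

\smallskip
\noindent{\it MSC:} 17B05, 17B10, 17B30.

\section*{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero. A finite-dimensional Lie superalgebra $\g$ over $\K$ is \emph{quadratic} when it comes with an even, supersymmetric, non-degenerate bilinear form $B$ such that $B([u,v],r)=B(u,[v,r])$. Semisimple Lie algebras are the first examples, and $\mathfrak{gl}(1|1)$ with the supertrace form is a solvable one.

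Two constructions govern quadratic Lie algebras. One is the double extension of Medina and Revoy \cite{MR}, which describes them inductively. The other is Bordemann's $T^*$-extension \cite{Bo}, which describes the solvable ones in one step. Benamor and Benayadi \cite{BB} carried the first over to superalgebras. The second was carried over in \cite{BBB0}, where it is applied to nilpotent superalgebras and to solvable ones with $[\g_{\bar1},\g_{\bar1}]\subset[\g_{\bar0},\g_{\bar0}]$.

The general case was settled by Bajo, Benayadi and Bordemann \cite{BBB}. They introduced the generalized double extension and proved three statements. Every quadratic Lie superalgebra is built from simple and one-dimensional ones by these extensions and by orthogonal sums. In the solvable case, extensions by one-dimensional superalgebras are enough. Finally, a solvable quadratic Lie superalgebra is a $T^*$-extension, or a non-degenerate ideal of codimension one in a $T^*$-extension. In this paper we prove all three, without using any result of \cite{BBB}.

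The largest saving is in the third statement. Lie's theorem fails for solvable superalgebras, and its place is taken by a theorem of Duflo on self-dual simple modules. The proof of that theorem in \cite{BBB} is an induction on $\dim\g$. It treats small dimensions separately, and then compares filtrations of the module and of its dual over an ideal of codimension one. Over $\mathbb C$ the theorem can also be read off from Sergeev's classification of simple modules by polarizations \cite{Se}. We look instead at the other end of the derived series. On a simple module, an even element of an abelian ideal has only one eigenvalue, and self-duality forces this eigenvalue to be zero. The ideal then acts nilpotently, hence trivially. The stability of generalized eigenspaces used here is classical \cite[Ch.~II, \S4]{Ja}; we have not found this proof of Duflo's theorem in the literature.

For the first two statements, the proofs for superalgebras in \cite{BBB} and in the later work of Garc\'{\i}a-Delgado \cite{GD} pass through a central extension, a generalized semi-direct product and three auxiliary identities. We avoid these by methods that are known in neighbouring settings. Kath and Olbrich \cite{KO} recover the bracket of a quadratic extension from invariance. The description of an invariant bracket by a three-form, with the Jacobi identity as the vanishing of a four-form, appears in Pinczon and Ushirobira \cite{PU} and, for superalgebras, in Duong and Ushirobira \cite{DU}. The closest work is that of Arsie and Valencia \cite[\S2]{AV}. They treat generalized double extensions of ordinary Lie algebras by evaluating this four-form on each type of quadruple. Our Theorems \ref{construction} and \ref{recognition} follow the same lines in the graded case, with one shortcut: Lemma \ref{quotient} replaces those evaluations by the Jacobi identity in a quotient, where the form plays no role. We also arrange the induction so that orthogonal sums are needed only at the start, and not at all for solvable superalgebras.

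Section 1 contains two elementary lemmas. Section 2 constructs the generalized double extension. The inductive description is proved in Section 3 and specialized to the solvable case in Section 4. Section 5 proves Duflo's theorem and the description by $T^*$-extensions.

\medskip
\noindent{\bf Notations}: All spaces are finite-dimensional and $\mathbb Z_2$-graded. Subspaces, ideals and submodules are graded, and elements are homogeneous. In an exponent of $-1$ a letter stands for its parity, so that $(-1)^{uv}$ means $(-1)^{|u||v|}$. A multilinear map is \emph{superantisymmetric} if exchanging two adjacent arguments $u,v$ multiplies it by $-(-1)^{uv}$. The symbol $\cyc$ denotes a sum over the cyclic permutations of three letters. Simple Lie superalgebras are non-abelian by convention.

\section{Preliminaries}

\begin{definition}
A \emph{scalar product} on a space is an even, supersymmetric, non-degenerate bilinear form $B$. A subspace $U$ is \emph{isotropic} if $U\subset U^\perp$, and \emph{non-degenerate} if $U\cap U^\perp=0$. An operator $D$ is \emph{skew} if $B(Du,v)=-(-1)^{Du}B(u,Dv)$.
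\end{definition}

The skew operators form a Lie superalgebra. A skew operator that preserves $U$ also preserves $U^\perp$. If $U$ is isotropic, then $U^\perp/U$ inherits a scalar product.

\begin{definition}
A \emph{bracket} on a space $\fd$ is an even superantisymmetric bilinear map $\fd\times\fd\to\fd$; the Jacobi identity is not required. It is \emph{invariant} for a scalar product $B$ if $B([u,v],r)=B(u,[v,r])$ for all $u,v,r$.
\end{definition}

Invariance holds if and only if every $\ad u$ is skew, and also if and only if the trilinear form $B([u,v],r)$ is superantisymmetric. If $\I$ is an ideal for an invariant bracket, then so is $\I^\perp$. Moreover $[\I,\I^\perp]=0$, because $B([\I,\I^\perp],\fd)=B(\I,[\I^\perp,\fd])=0$.

\begin{lemma}\label{linear}
Let $M$ be a space with a scalar product $B$.
\begin{enumerate}
\item[i)] If $M$ has no isotropic line, then $M$ is even and $\dim M\le1$.
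\item[ii)] If $U$ is an isotropic subspace, then $U^\perp$ has an isotropic complement $V$ in $M$. For any such $V$, the space $A=(V\oplus U)^\perp$ satisfies $U^\perp=A\oplus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Odd vectors are isotropic, and a quadratic form in two or more variables over $\K$ has a non-trivial zero.

ii) Any complement $V'$ of $U^\perp$ is paired perfectly with $U$. Define $\tau:V'\to U$ by $B(\tau u,v)=\frac12B(u,v)$ for $u,v\in V'$. Then $V=\{v-\tau v : v\in V'\}$ is an isotropic complement. For any such complement, $V\oplus U$ is non-degenerate. Hence $M=V\oplus A\oplus U$, and $U^\perp=A\oplus U$ by dimension.
\end{proof}

The Jacobiator of a bracket is the superantisymmetric trilinear map
\begin{equation}\label{jac}
\Jac(u,v,r)=\big([\ad u,\ad v]-\ad[u,v]\big)r=(-1)^{ur}\cyc(-1)^{ur}[u,[v,r]].
\end{equation}

\begin{lemma}\label{quotient}
Let $\fd$ carry a scalar product $B$ and an invariant bracket. Let $\I$ be an ideal and $V$ a complement of $\I^\perp$. Then $\fd$ is a Lie superalgebra if and only if $\fd/\I$ is a Lie superalgebra and $B(\Jac(V,V,V),V)=0$.
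\end{lemma}

\begin{proof}
The form $\Theta(u,v,r,s)=B(\Jac(u,v,r),s)$ is superantisymmetric in its first three arguments. It is also superantisymmetric in its last two, since the operator in \eqref{jac} is skew. Thus it is superantisymmetric in all four. Now $\fd/\I$ is a Lie superalgebra exactly when $\Theta$ vanishes for $s\in\I^\perp$, that is, whenever any one of its arguments lies in $\I^\perp$. Only the restriction of $\Theta$ to $V^4$ remains.
\end{proof}

\section{Generalized double extensions of quadratic Lie superalgebras}

The definitions in this section are those of \cite{BBB}. We fix a quadratic Lie superalgebra $(\h,B_\h)$ and a Lie superalgebra $\fl$. The letters $a,b,c$ denote elements of $\fl$, the letters $x,y,z$ elements of $\h$, and $f$ an element of $\fl^*$. We write $\Der_a(\h)$ for the Lie superalgebra of skew superderivations of $\h$.

\subsection{The bracket}

Give $\fd=\fl\oplus\h\oplus\fl^*$ the scalar product $B$ for which $\fl$ and $\fl^*$ are isotropic and orthogonal to $\h$, and
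\[
B(x,y)=B_\h(x,y),\qquad B(f,a)=f(a).
\]
Then $(\fl^*)^\perp=\h\oplus\fl^*$, and the $\fl^*$-component of $u\in\fd$ is the functional $c\mapsto B(u,c)$.

A \emph{datum} consists of an even linear map $\phi:\fl\to\Der_a(\h)$ and two even superantisymmetric bilinear maps $\psi:\fl\times\fl\to\h$ and $w:\fl\times\fl\to\fl^*$, where $w$ is \emph{supercyclic}:
\[
w(a,b)(c)=(-1)^{a(b+c)}w(b,c)(a).
\]
Define elements of $\fl^*$ by
\begin{align*}
\Phi(x,y)(c)&=(-1)^{c(x+y)}B_\h(\phi(c)x,y),\\
\chi(a,x)(c)&=-(-1)^{xc}B_\h(\psi(a,c),x),\\
(a\cdot f)(c)&=-(-1)^{af}f([a,c]_\fl),
\end{align*}
and consider the bracket on $\fd$ given by
\begin{equation}\label{bracket}
\begin{aligned}
[a,b]&=[a,b]_\fl+\psi(a,b)+w(a,b), &\qquad [a,f]&=a\cdot f,\\
[a,x]&=\phi(a)x+\chi(a,x), & [\h\oplus\fl^*,\fl^*]&=0,\\
[x,y]&=[x,y]_\h+\Phi(x,y).
\end{aligned}
\end{equation}

\begin{lemma}\label{unique}
For each datum, \eqref{bracket} is the unique invariant bracket on $\fd$ which has $\fl^*$ as an ideal and satisfies
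\begin{equation}\label{partial}
[a,b]=[a,b]_\fl+\psi(a,b)+w(a,b),\qquad [a,x]\in\phi(a)x+\fl^*,\qquad [x,y]\in[x,y]_\h+\fl^*.
\end{equation}
\end{lemma}

\begin{proof}
For any such bracket, the ideal $\fl^*$ commutes with its orthogonal space $\h\oplus\fl^*$. Invariance gives the three missing $\fl^*$-components:
\begin{align*}
B([x,y],c)&=(-1)^{c(x+y)}B([c,x],y)=\Phi(x,y)(c),\\
B([a,x],c)&=-(-1)^{xc}B([a,c],x)=\chi(a,x)(c),\\
B([a,f],c)&=-(-1)^{af}B(f,[a,c])=(a\cdot f)(c).
\end{align*}
So the bracket is \eqref{bracket}.

For existence, let $\Omega$ be the superantisymmetric trilinear form on $\fd$ with
\begin{gather*}
\Omega(x,y,z)=B_\h([x,y]_\h,z),\qquad \Omega(a,x,y)=B_\h(\phi(a)x,y),\qquad \Omega(a,b,x)=B_\h(\psi(a,b),x),\\
\Omega(a,b,c)=w(a,b)(c),\qquad \Omega(f,a,b)=f([a,b]_\fl),\qquad \Omega(\fl^*,\h\oplus\fl^*,\fd)=0.
\end{gather*}
This is well defined, because each prescription is superantisymmetric in the arguments taken from the same summand. The bracket defined by $B([u,v],r)=\Omega(u,v,r)$ is invariant. The last prescription makes $\fl^*$ an ideal, and then the others give \eqref{partial}.
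\end{proof}

\subsection{The Jacobi identity}

\begin{definition}
A datum is a \emph{context of generalized double extension} if
\begin{gather}
[\phi(a),\phi(b)]-\phi([a,b]_\fl)=\ad_\h\psi(a,b),\label{C1}\\
\cyc(-1)^{ac}\big(\phi(a)\psi(b,c)+\psi(a,[b,c]_\fl)\big)=0,\label{C2}\\
\cyc(-1)^{ac}\big(a\cdot w(b,c)+w(a,[b,c]_\fl)+\chi(a,\psi(b,c))\big)=0.\label{C3}
\end{gather}
In this case $(\fd,B)$, with the bracket \eqref{bracket}, is the \emph{generalized double extension of $\h$ by $\fl$} by means of $(\phi,\psi,w)$.
\end{definition}

In \cite{BBB} the second term of \eqref{C2} is written $-\psi([a,b]_\fl,c)$, which gives the same cyclic sum.

\begin{theorem}\label{construction}
The bracket \eqref{bracket} makes $(\fd,B)$ a quadratic Lie superalgebra if and only if the datum is a context.
\end{theorem}

\begin{proof}
By \eqref{jac} and \eqref{bracket}, the three components of $(-1)^{ac}\Jac(a,b,c)$ are $0$ in $\fl$, the left side of \eqref{C2} in $\h$, and the left side of \eqref{C3} in $\fl^*$. In the quotient $\fd/\fl^*$ the Jacobiator vanishes on $(x,y,z)$ and on $(a,x,y)$, because $\h$ is a Lie superalgebra and $\phi(a)$ is a superderivation. Its value on $(a,b,x)$ is
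\[
[\phi(a),\phi(b)]x-\phi([a,b]_\fl)x-[\psi(a,b),x]_\h.
\]
Thus \eqref{C1} and \eqref{C2} say that $\fd/\fl^*$ is a Lie superalgebra, and \eqref{C3} says that $B(\Jac(\fl,\fl,\fl),\fl)=0$. Apply Lemma \ref{quotient}.
\end{proof}

\subsection{Two special cases}

When $\psi=w=0$, the conditions say that $\phi$ is a morphism, and $\fd$ is the \emph{double extension} of \cite{MR,BB}. This is automatic when $\fl$ is the one-dimensional Lie algebra, by antisymmetry.

When $\h=0$, the only condition is that the supercyclic map $w$ be a $2$-cocycle for the coadjoint action. Then $\fd=\fl\oplus\fl^*$ is the \emph{$T^*$-extension} $T^*_w\fl$.

\section{The inductive description}

Throughout, an isometry of quadratic Lie superalgebras preserves both the form and the bracket.

\begin{theorem}\label{recognition}
Let $\I$ be an isotropic ideal of a quadratic Lie superalgebra $(\g,B)$. Then $\g$ is isometric to a generalized double extension of $\h=\I^\perp/\I$ by $\fl=\g/\I^\perp$. Every isotropic complement $V$ of $\I^\perp$ provides such an isometry.
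\end{theorem}

\begin{proof}
Write $\g=V\oplus A\oplus\I$ as in Lemma \ref{linear}. Identify $V$ with $\fl$ and $A$ with $\h$ by the quotient maps, and $\I$ with $\fl^*$ by $u\mapsto B(u,\cdot)$. This identifies $\g$ with $\fd$ as a space with a scalar product.

For $a,b\in V$, let $\phi(a)$ be the skew superderivation induced by $\ad a$ on $\I^\perp/\I$. Let $\psi(a,b)$ and $w(a,b)$ be the components of $[a,b]$ in $\h$ and $\fl^*$. Since $w(a,b)(c)=B([a,b],c)$, the map $w$ is supercyclic. The relations \eqref{partial} hold by construction. By Lemma \ref{unique} the bracket of $\g$ is \eqref{bracket}, and by Theorem \ref{construction} the datum is a context.
\end{proof}

\begin{theorem}\label{inductive}
Every quadratic Lie superalgebra $\g$ is obtained from a quadratic Lie superalgebra $\fs$ by a finite sequence of generalized double extensions, in such a way that:
\begin{enumerate}
\item[i)] each extension is by a simple Lie superalgebra or by a one-dimensional one, even or odd;
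\item[ii)] $\fs$ is a possibly empty orthogonal sum of simple quadratic Lie superalgebras and at most one one-dimensional Lie algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\g$ has a non-zero isotropic ideal, and choose a minimal one, $\I$. It is then minimal among all non-zero ideals. Since taking orthogonals reverses inclusions of ideals, $\I^\perp$ is a maximal proper ideal. So $\g/\I^\perp$ is simple or one-dimensional. Apply Theorem \ref{recognition}, and then induction on the dimension to $\I^\perp/\I$.

Suppose that $\g$ has no non-zero isotropic ideal. Every ideal $\J$ is then non-degenerate, since $\J\cap\J^\perp$ is an isotropic ideal. Hence $\g=\J\oplus\J^\perp$ with $[\J,\J^\perp]=0$, and the ideals of either summand are ideals of $\g$. It follows that $\g$ is an orthogonal sum of minimal ideals, each simple or one-dimensional. The sum of the one-dimensional ones is central, so it contains no isotropic line. By Lemma \ref{linear} it is even and of dimension at most one. Take $\fs=\g$.
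\end{proof}

\begin{remark}
Suppose that $\g\ne0$ has no proper non-zero non-degenerate ideal and is neither simple nor one-dimensional. Then $\g\ne\fs$, so $\g$ is itself a generalized double extension by a simple or one-dimensional Lie superalgebra. Theorems \ref{recognition} and \ref{inductive} therefore contain Theorem 3.1, Corollary 3.2 and Theorem 3.3 of \cite{BBB}.
\end{remark}

\section{One-dimensional extensions suffice in the solvable case}

\begin{corollary}
Every solvable quadratic Lie superalgebra $\g$ is obtained from $0$ or from the one-dimensional Lie algebra by a finite sequence of generalized double extensions by one-dimensional Lie superalgebras. The intermediate superalgebras are solvable, and the extensions by an even line are ordinary double extensions.
\end{corollary}

\begin{proof}
Every superalgebra occurring in the proof of Theorem \ref{inductive} is a subquotient of $\g$. It is therefore solvable, and so not simple. The assertion about even lines was noted in Section 2.3.
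\end{proof}

\section{Solvable quadratic Lie superalgebras come from $T^*$-extensions}

The following result is Theorem 5.1 of \cite{BBB}, where it is credited to M.~Duflo.

\begin{theorem}[Duflo]\label{duflo}
Let $\g$ be a solvable Lie superalgebra and $S$ a non-zero simple $\g$-module isomorphic to $S^*$. Then $S$ is trivial and one-dimensional.
\end{theorem}

\begin{proof}
Replace $\g$ by its image in $\mathfrak{gl}(S)$; we must show that $\g=0$. Otherwise the last non-zero term $\fa$ of the derived series is an abelian ideal.

We claim that every homogeneous $x\in\fa$ is nilpotent. If $x$ is odd, then $2x^2=[x,x]=0$. If $x$ is even, choose an eigenvalue $\lambda$ of $x$ and put $N=x-\lambda$. For $y\in\g$, the operator $Ny-yN=[x,y]$ lies in $\fa$, so it commutes with $N$. Therefore
\[
N^{k+1}y=yN^{k+1}+(k+1)[x,y]N^k .
\]
This shows that $\bigcup_k\ker N^k$ is a submodule. It is non-zero, so it equals $S$. Thus $\lambda$ is the only eigenvalue of $x$ on $S$, and $-\lambda$ is its only eigenvalue on $S^*$. Since $S\cong S^*$, we get $\lambda=0$.

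The elements of a homogeneous basis of $\fa$ are therefore nilpotent, and they commute up to sign. So all sufficiently long products of them vanish, which forces $\fa S\ne S$. But $\fa S$ is a submodule, because $\fa$ is an ideal. Hence $\fa S=0$, contradicting $\fa\ne0$.
\end{proof}

\begin{remark}
The isomorphism $S\cong S^*$ may have either parity, and the proof is valid over any algebraically closed field of characteristic different from $2$. Applied to the derived series of a solvable ideal, it shows that the solvable radical of any Lie superalgebra acts by zero on every self-dual simple module.
\end{remark}

\begin{lemma}\label{maximal}
Let a solvable Lie superalgebra $\g$ act by skew operators on a space $M$ of dimension $n$ with a scalar product. Let $U$ be maximal among the isotropic submodules. Then $U^\perp/U$ is a trivial module of dimension at most one. In particular $\dim U=\lfloor n/2\rfloor$, and $U$ is maximal among all isotropic subspaces.
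\end{lemma}

\begin{proof}
By maximality, $W=U^\perp/U$ has no non-zero isotropic submodule. So every submodule $S\subset W$ has $S\cap S^\perp=0$, and the form identifies $S$ with $S^*$. By Theorem \ref{duflo}, all simple submodules of $W$ lie in the submodule $W^\g$ of vectors killed by $\g$. The submodule $(W^\g)^\perp$ meets $W^\g$ in $0$, so it contains no simple submodule and must be zero. Thus $W=W^\g$.

Every line of $W$ is now a submodule, so none is isotropic. Lemma \ref{linear} gives $n-2\dim U=\dim W\le1$. Finally, no isotropic subspace of $M$ has dimension greater than $n/2$.
\end{proof}

\begin{theorem}
Let $(\g,B)$ be a solvable quadratic Lie superalgebra of dimension $n$, and let $\I$ be maximal among its isotropic ideals. Then $\dim\I=\lfloor n/2\rfloor$, and $\I$ is maximal among all isotropic subspaces. Moreover:
\begin{enumerate}
\item[i)] if $n$ is even, $\g$ is isometric to a $T^*$-extension of $\g/\I$;
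\item[ii)] if $n$ is odd, $\g$ is isometric to a non-degenerate ideal of codimension one in a $T^*$-extension of $\g/\I$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions are Lemma \ref{maximal} for the adjoint module. If $n$ is even, then $\I=\I^\perp$, and i) is Theorem \ref{recognition} with $\h=0$.

If $n$ is odd, form the orthogonal sum $\hat\g=\g\oplus\K e$, where $e$ is even and central with $B(e,e)=1$. It is solvable and contains $\g$ as a non-degenerate ideal of codimension one. Choose a maximal isotropic ideal $\J$ of $\hat\g$ containing $\I$. By i), $\hat\g$ is isometric to a $T^*$-extension of $\hat\g/\J$. The maximality of $\I$ gives $\J\cap\g=\I$. Since $\dim\J=(n+1)/2>\dim\I$, we have $\J\not\subset\g$. Hence $\hat\g=\g+\J$ and $\hat\g/\J\cong\g/\I$.
\end{proof}

\end{document}
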